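\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\MCP}{{\rm MCP}}
\newcommand{\CD}{{\rm CD}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\R}{\mathbb R}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\mathrm d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\geo}{geo}

\title{\large\bf A gap in the sharp Poincar\'e inequality\\ under the Measure Contraction Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han and Milman found the optimal Poincar\'e constant for subsets of diameter at most $D$ of essentially non-branching $\MCP(K,N)$ spaces. We show that only one-dimensional spaces can come close to it. On every other space their constant may be multiplied by a universal factor larger than $1$, and by $1.16$ when $N$ is large. For $N=2$ the new constant is best possible. The reason is that beyond dimension one, the forward and backward contraction estimates along a transport ray can be added. As a further consequence, an essentially non-branching $\MCP(K,2)$ space of finite measure is one-dimensional or satisfies $\CD(K,2)$.
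\end{abstract}

\section{Introduction}

A basic task of comparison geometry is to bound the spectral gap of a space from below in terms of its Ricci curvature, dimension and diameter. For closed Riemannian manifolds with Ricci curvature at least $K$, dimension $N$ and diameter at most $D$, the answer is known:
\begin{itemize}
\item if $K>0$, the gap is at least $\frac{N}{N-1}K$ (Lichnerowicz);
\item if $K=0$, it is at least $\pi^2/D^2$ (Li--Yau and Zhong--Yang);
\item in general, the best bound is an eigenvalue of a one-dimensional model \cite{BQ,AC}.
\end{itemize}
The localization method of Klartag \cite{Kl}, as developed by Cavalletti and Mondino \cite{CM-Iso,CM-Sharp}, carries these bounds over to essentially non-branching metric measure spaces with the Curvature-Dimension condition $\CD(K,N)$.

The Measure Contraction Property $\MCP(K,N)$ of Ohta \cite{Oh} and Sturm \cite{St} is a weaker condition, which only controls how the measure contracts towards a point. It holds on the Heisenberg groups, where every $\CD$ condition fails \cite{Ju}. The optimal Poincar\'e constant under this condition was found by Han and Milman \cite{HM}. To state their result, put $\kappa:=K/(N-1)$, let $s_\kappa$ solve $s''+\kappa s=0$ with $s(0)=0$ and $s'(0)=1$, and write
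\[
\omega:=s_\kappa^{N-1}.
\]
Let $D_{K,N}:=\pi/\sqrt\kappa$ if $K>0$, and $D_{K,N}:=\infty$ otherwise. For a density $h$ on an interval $I$, let $\lambda[h]$ be the largest $\lambda$ such that
\[
\lambda\inf_{c\in\R}\int_I(f-c)^2h\le\int_I(f')^2h
\]
for all locally Lipschitz $f$. Set
\[
\lambda^{\MCP}_{K,N,D}:=\inf_{0<D'\le\min(D,D_{K,N})}\lambda[h_{K,N,D'}],
\]
where $h_{K,N,D}(x):=\omega(\max(x,D-x))$ on $(0,D)$. Finally, let $\geo(\Omega)$ be the union of all geodesics with both ends in $\Omega$, and let $|\nabla f|$ be the local Lipschitz constant of $f$. Then \cite[Theorem 1.1]{HM} says that on an essentially non-branching $\MCP(K,N)$ space $(X,\d,\mm)$, the inequality
\begin{equation}\label{eq:P}
\int_\Omega f\,\mm=0\quad\Longrightarrow\quad\lambda\int_\Omega f^2\,\mm\le\int_{\geo(\Omega)}|\nabla f|^2\,\mm
\end{equation}
holds with $\lambda=\lambda^{\MCP}_{K,N,D}$, for all closed $\Omega\subset\supp\mm$ with $\diam\Omega\le D$ and all locally Lipschitz $f$. The intervals weighted by $h_{K,N,D'}$ show that this constant cannot be raised on the whole class.

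In this work we raise it on all spaces other than intervals and circles. Call $(X,\d,\mm)$ \emph{one-dimensional} if $\supp\mm$ is isometric to a circle or to a closed interval of $\R$, possibly unbounded or a single point. A positive continuous function $h$ on an open interval of length at most $D_{K,N}$ is an \emph{$\MCP(K,N)$ density} if, for all $a<x<b$ in the interval,
\begin{equation}\label{eq:max}
\omega(b-a)h(x)\ge\max\big(\omega(b-x)h(a),\ \omega(x-a)h(b)\big).
\end{equation}
We call $h$ \emph{superadditive} if the maximum can be replaced by the sum:
\begin{equation}\label{eq:sum}
\omega(b-a)h(x)\ge\omega(b-x)h(a)+\omega(x-a)h(b).
\end{equation}
Define
\[
\lambda^+_{K,N,D}:=\inf\{\lambda[h]:\ h\text{ is superadditive on an interval of length}\le D\}.
\]

\begin{theorem}\label{thm:main}
Let $(X,\d,\mm)$ be an essentially non-branching $\MCP(K,N)$ space, with $K\in\R$ and $N\in(1,\infty)$, which is not one-dimensional. Then $N\ge2$, and \eqref{eq:P} holds with $\lambda=\lambda^+_{K,N,D}$ for all closed $\Omega\subset\supp\mm$ with $\diam\Omega\le D<\infty$ and all locally Lipschitz $f$. Moreover:
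\begin{enumerate}
\item There is a universal constant $c_0>0$ such that, for all $K\in\R$, $N\ge2$ and $D\in(0,\infty)$,
\[
\lambda^+_{K,N,D}\ge(1+c_0)\,\lambda^{\MCP}_{K,N,D}.
\]
\item $\displaystyle\liminf_{N\to\infty}\ \inf_{K,D}\ \frac{\lambda^+_{K,N,D}}{\lambda^{\MCP}_{K,N,D}}\ge C_\infty:=\frac{64\pi}{\Gamma(1/4)^4}=1.163\ldots$
\item $\lambda^+_{K,2,D}$ is the optimal constant for Riemannian surfaces of curvature at least $K$ and diameter at most $D$. In particular, the inequality is sharp for $N=2$.
\item If $K\ge0$, then $\displaystyle\lambda^+_{K,N,D}\ge\frac{16}{D^2}\arctan^2\big(2^{1-N/2}\big)$.
\end{enumerate}
\end{theorem}

For example, when $K=0$ and $D=1$, the constant rises from about $7.41$ to $\pi^2$ for $N=2$, and from about $5.43$ to at least $6.06$ for $N=3$. The number $c_0$ comes from a compactness argument and is not explicit. For $N>2$ we do not know the best constant in Theorem \ref{thm:main}. When $K=0$ and $N$ is large, Proposition \ref{prop:surface} shows that it exceeds $\lambda^+_{0,N,D}$ by less than $10\%$. The non-branching hypothesis cannot be dropped: by Proposition \ref{prop:branch}, even the inequality of \cite{HM} fails without it.

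The geometric input is an improvement of the localization theorem itself, which in its known form gives only \eqref{eq:max}.

\begin{theorem}\label{thm:needle}
Let $(X,\d,\mm)$ be as in Theorem \ref{thm:main}. For every $1$-Lipschitz function on $X$, the conditional density of $\mm$ on almost every transport ray is superadditive.
\end{theorem}

For $N=2$, inequality \eqref{eq:sum} is the definition of a $\CD(K,2)$ density. This leads to:

\begin{corollary}\label{cor:CD}
An essentially non-branching $\MCP(K,2)$ space of finite measure is one-dimensional or satisfies $\CD(K,2)$.
\end{corollary}

On the Heisenberg group $\mathbb H^n$, the constant of \cite{HM} was improved by E.~Milman \cite{Mi} to $\pi^2/(4D^2)\approx2.47/D^2$. The lemma behind part (4) improves this as well.

\begin{corollary}\label{cor:H}
On $\mathbb H^n$, with the Carnot--Carath\'eodory metric and Lebesgue measure, \eqref{eq:P} holds for all closed $\Omega$ with $\diam\Omega\le D$, with $\lambda=16\arctan^2(1/2)/D^2\approx3.44/D^2$.
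\end{corollary}

Section \ref{sec:prelim} recalls the localization theorem, and Section \ref{sec:needle} proves Theorem \ref{thm:needle}. Sections \ref{sec:1D} and \ref{sec:est} treat the one-dimensional problem. The proofs of the results above are completed in Section \ref{sec:proof}. Section \ref{sec:ex} contains the two examples, and Section \ref{sec:prior} discusses related work.

\section{Preliminaries}\label{sec:prelim}

\subsection{Essentially non-branching $\MCP(K,N)$ spaces}

Throughout, $(X,\d)$ is complete and separable, $\mm$ is a locally finite Borel measure, and geodesics are minimizing. The space is \emph{essentially non-branching} if every $W_2$-optimal dynamical plan between two absolutely continuous measures is concentrated on a set of geodesics no two of which share an initial segment. It satisfies $\MCP(K,N)$ if for every $o\in\supp\mm$ and every Borel set $A\subset B(o,D_{K,N})$ of finite positive measure, there is a probability measure $\Pi$ on geodesics $\gamma:[0,1]\to X$ ending at $o$, with $\gamma_0$ distributed as $\mm|_A/\mm(A)$, such that
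\[
\mm\ge\mm(A)\,(e_t)_\sharp\Big((1-t)\frac{\omega((1-t)\d(\gamma_0,o))}{\omega(\d(\gamma_0,o))}\,\Pi\Big)\qquad\forall t\in[0,1].
\]
Here $e_t(\gamma)=\gamma_t$. Passing to the support preserves these properties and only strengthens \eqref{eq:P}, so we assume $X=\supp\mm$. Then $X$ is proper and geodesic \cite{Oh}.

\subsection{Localization}

For a $1$-Lipschitz function $u:X\to\R$, let
\[
R_u(z):=\{y:|u(y)-u(z)|=\d(y,z)\},\qquad\TT_u:=\{z:R_u(z)\ne\{z\}\}.
\]
If $y\in R_u(z)$, then every geodesic from $y$ to $z$ lies in $R_u(z)$. For the next theorem, see \cite[Section 7, in particular Theorem 7.10, and Remark 9.2]{CMi} when $\mm$ is finite and \cite[Section 3]{CM-Lap} in general. Its last assertion is in \cite[Theorem 2.3]{HM}.

\begin{theorem}\label{thm:loc}
Let $(X,\d,\mm)$ be an essentially non-branching $\MCP(K,N)$ space, and let $u$ be $1$-Lipschitz. There are a standard Borel probability space $(Q,\qq)$ and a measurable family of distinct sets $X_q\subset X$, $q\in Q$, called transport rays, such that:
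\begin{enumerate}
\item $u$ maps $X_q$ isometrically onto a closed interval with non-empty interior $I_q$. We write $q_t$ for the point of $X_q$ at level $u=t$, and call it an interior point if $t\in I_q$.
\item $R_u(q_t)=X_q$ for all $t\in I_q$. In particular, an interior point of a ray lies on no other ray.
\item $\mm|_{\TT_u}=\int_Q\mm_q\,\qq(dq)$, where $\mm_q$ is the image of $h_q(t)\,dt$ under $t\mapsto q_t$, and $h_q$ is an $\MCP(K,N)$ density on $I_q$.
\end{enumerate}
If $g\in L^1(\mm)$ has compact support and $\int g\,\mm=0$, then $u$ can be chosen so that $g=0$ a.e.\ outside $\TT_u$ and $\int g\,\mm_q=0$ for a.e.\ $q$.
\end{theorem}

\section{Superadditivity along Transport Rays}\label{sec:needle}

In this section $(X,\d,\mm)$ is an essentially non-branching $\MCP(K,N)$ space. The hypothesis on the dimension enters only through the following lemma, a variant of the one-dimensionality theorem of Schultz \cite{Sch}.

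\begin{lemma}\label{lem:null}
If some geodesic has positive measure, then $X$ is one-dimensional.
\end{lemma}

\begin{proof}
Assume that $X$ is not a point. For $u=\d(o,\cdot)$ we have $\TT_u=X$, so $\mm$ has no atoms. Also, for $y\ne y'$ the bisector $\{\d(\cdot,y)=\d(\cdot,y')\}$ is null. Indeed, take $u=\d(\cdot,\{y,y'\})$. If $z$ is in the bisector, then $y,y'\in R_u(z)$ and $u(y)=u(y')$. So $z$ belongs to $\TT_u$ but is not an interior point of a ray.

Let $\gamma:[0,L]\to X$ be a unit speed geodesic of positive measure. For $u=\d(\gamma_0,\cdot)$, a ray with an interior point on $\gamma$ contains $\gamma$. Hence there is exactly one such ray, and it is an atom of $\qq$. As its density is positive, every subsegment of $\gamma$ has positive measure.

Next we show that $\gamma((0,L))$ is open in $X$. Let $o\notin\gamma$ and $u=\d(o,\cdot)$. Any subsegment of $\gamma$ has positive measure, so it contains two interior points of some ray. This ray contains $o$ and the piece $\sigma$ of $\gamma$ between the two points. Follow the ray from $\sigma$ towards $o$, and let $p$ be the point where it leaves $\gamma$. If $p$ were not an endpoint of $\gamma$, there would be distinct points, one on $\gamma$ and one on the ray, at equal distance beyond $p$. Their bisector would contain $\sigma$, which is impossible. Therefore $\d(o,\gamma_t)\ge\min(t,L-t)$ for a dense set of $t$, and hence for all $t$. This proves openness.

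A geodesic issuing from $\gamma_{L/2}$ must now start along $\gamma$, in one of two directions. It thus has positive measure, and its relative interior is open in $X$. Two such geodesics with the same direction agree as long as both are defined, since otherwise a bisector would contain their common initial segment. So $X$ is the union of two maximal geodesics (segments or half-lines) issuing from $\gamma_{L/2}$. By openness, they can meet again only at a common endpoint. Hence $X$ is homeomorphic to an interval or a circle. Being complete and geodesic, it is isometric to one.
\end{proof}

Let us describe the idea of the next proof. Take a bundle of rays running from level $a$ to level $b$, and contract its initial part onto a fine finite net at level $b$. Contract its final part backwards, in such a way that both contractions follow the rays of a single new $1$-Lipschitz function. The two families of rays are then disjoint, except for finitely many rays through the net. So the masses they bring to an intermediate level add up. The use of finite targets goes back to Cavalletti and Huesmann \cite{CH}. The disjointness imitates the usual proof of the Brunn--Minkowski inequality on the line.

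\begin{proof}[Proof of Theorem \ref{thm:needle}]
Apply Theorem \ref{thm:loc} to the given function $u$.

\smallskip\noindent\emph{Step 1: reduction to compact bundles.}
Fix rational numbers $a<x<b$ and $0<\delta<b-x$. Let $Q_0$ be the set of $q$ with $[a-2\delta,b+2\delta]\subset I_q$, and suppose that $\qq(Q_0)>0$. Put
\[
\sigma_0:=\min_{\substack{t\in[x,x+\delta]\\ r\in[a-2\delta,a]}}\frac{\omega(b-t)}{\omega(b-r)},\qquad
\sigma_1:=\min_{\substack{t\in[x,x+\delta]\\ r\in[b,b+2\delta]}}\frac{\omega(t-a)}{\omega(r-a)}.
\]
Let $\KK\subset Q_0$ be a non-empty compact set on which the curve $(q_t)_{t\in[a-2\delta,b+2\delta]}$ depends continuously on $q$. For a closed interval $J\subset[a-2\delta,b+2\delta]$, the set $\KK_J:=\{q_t:q\in\KK,\ t\in J\}$ is compact and has measure $\int_\KK\int_Jh_q\,dt\,\qq(dq)$. Let
\[
A:=\KK_{[a-\delta,a]},\qquad C:=\KK_{[x,x+\delta]},\qquad B:=\KK_{[b+\delta,b+2\delta]}.
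\]
We will prove that
\begin{equation}\label{eq:ABC}
\mm(C)\ge\sigma_0\,\mm(A)+\sigma_1\,\mm(B).
\end{equation}
This suffices. By Lusin's theorem, every subset of $Q_0$ of positive measure contains such a set $\KK$ of positive measure. So \eqref{eq:ABC} gives, for a.e.\ $q\in Q_0$,
\[
\int_x^{x+\delta}h_q\ge\sigma_0\int_{a-\delta}^ah_q+\sigma_1\int_{b+\delta}^{b+2\delta}h_q.
\]
Discard countably many null sets, divide by $\delta$ and let $\delta\to0$. This yields \eqref{eq:sum} for all rational $a<x<b$ in $I_q$, and by continuity for all triples.

\smallskip\noindent\emph{Step 2: a new $1$-Lipschitz function.}
Let $0<\eps<\delta$, and let $F\subset\KK_{\{b\}}$ be a finite $\eps$-net of $\KK_{\{b\}}$. Define
\[
v(z):=b-\d(z,F),\qquad w(z):=\min_{y\in A}\big(v(y)+\d(y,z)\big).
\]
Both functions are $1$-Lipschitz, $w\ge v$ everywhere, and $w=v$ on $A$. We claim:
\begin{itemize}
\item[(i)] $w\ge u-\eps$ on $X$, $w\le u$ on $A\cup F\cup B$, and $w=b$ on $F$;
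\item[(ii)] for each $y\in A$, the set $R_w(y)$ meets $F$;
\item[(iii)] for each $z\in B$, the set $R_w(z)$ meets $A$.
\end{itemize}
Since $u=b$ on $F$, we have $v\le u$ everywhere, and so $w\le u$ on $A$. For $q_t\in A$ we have $\d(q_t,F)\le b-t+\eps$. Thus $v\ge u-\eps$ on $A$, which gives $w\ge u-\eps$ on $X$. For $q_t\in F\cup B$ we have $w(q_t)\le v(q_a)+t-a\le t$. On $F$ this gives $b=v\le w\le b$, and (i) follows. For (ii), take a point $z\in F$ nearest to $y$; then $w(z)-w(y)=b-v(y)=\d(y,z)$. For (iii), take a minimizer $y$ in the definition of $w(z)$.

In particular $A\cup B\subset\TT_w$. Apply Theorem \ref{thm:loc} to $w$, and denote the resulting objects by $\tilde X_p$, $\tilde\mm_p$, $\tilde h_p$ and $\tilde\qq$. In the remaining steps, rays and levels refer to $w$. By (i),
\begin{equation}\label{eq:levels}
w(A)\subset[a-\delta-\eps,a],\qquad w(B)\subset[b+\delta-\eps,b+2\delta].
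\end{equation}

\smallskip\noindent\emph{Step 3: almost no ray charges both $A$ and $B$.}
If $\tilde\mm_p(A)>0$, then $\tilde X_p$ has an interior point in $A$. By (ii), it then contains a point of $F$, at level $b$. If also $\tilde\mm_p(B)>0$, the ray continues above level $b$, so this point of $F$ is interior. A point is interior to at most one ray, so at most $\#F$ rays charge both sets. Each of them is $\mm$-null by Lemma \ref{lem:null}. Hence their indices form a $\tilde\qq$-null set.

\smallskip\noindent\emph{Step 4: adding the two contributions.}
Consider the compact set
\[
C_\eps:=\{c\in X:\ x\le u(c)\le x+\delta+\eps,\ \ u(c)-u(y)\ge\d(y,c)-\eps\text{ for some }y\in A\}.
\]
Suppose that $\tilde\mm_p$ charges $A$ or $B$. By (ii) or (iii), the ray $\tilde X_p$ contains points $y\in A$ and $z\in F\cup B$. Its point $c$ at any level $t\in[x,x+\delta]$ lies between them. By (i),
\[
t+\eps\ge u(c)\ge u(z)-\d(c,z)\ge w(z)-\d(c,z)=t,
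\]
and therefore $u(c)-u(y)\ge t-w(y)-\eps=\d(y,c)-\eps$. Thus $c\in C_\eps$, and
\[
\tilde\mm_p(C_\eps)\ge\int_x^{x+\delta}\tilde h_p(t)\,dt.
\]

If $\tilde\mm_p(A)>0$, the ray reaches level $b$. So \eqref{eq:max} gives $\tilde h_p(t)\ge\sigma_0\tilde h_p(r)$ whenever $t\in[x,x+\delta]$ and $r$ is the level of an interior point in $A$. By \eqref{eq:levels}, these levels $r$ lie in an interval of length $\delta+\eps$. Hence $\tilde\mm_p(C_\eps)\ge\frac{\delta}{\delta+\eps}\sigma_0\tilde\mm_p(A)$. If $\tilde\mm_p(B)>0$, the ray reaches down to level $a$, and in the same way $\tilde\mm_p(C_\eps)\ge\frac{\delta}{\delta+\eps}\sigma_1\tilde\mm_p(B)$. By Step 3, for a.e.\ $p$,
\[
\tilde\mm_p(C_\eps)\ge\frac{\delta}{\delta+\eps}\big(\sigma_0\tilde\mm_p(A)+\sigma_1\tilde\mm_p(B)\big).
\]
Integrating in $p$, we obtain
\[
\mm(C_\eps)\ge\frac{\delta}{\delta+\eps}\big(\sigma_0\mm(A)+\sigma_1\mm(B)\big).
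\]

The sets $C_\eps$ decrease as $\eps\downarrow0$. If $c$ belongs to all of them, then $u(c)\in[x,x+\delta]$, and by compactness $c\in R_u(y)$ for some $y\in A$. Since $R_u(y)=X_q$ for some $q\in\KK$, it follows that $c\in C$. Letting $\eps\to0$ proves \eqref{eq:ABC}.
\end{proof}

\section{One-Dimensional Densities}\label{sec:1D}

\subsection{Compactness}

By scaling it is enough to work on $(0,1)$, so that $\kappa\le\pi^2$. Put $\ell:=\omega'/\omega$ and $h_0:=h_{K,N,1}$. Let $h$ be an $\MCP(K,N)$ density on $(0,1)$. By \eqref{eq:max},
\begin{equation}\label{eq:mono}
\frac{h(x)}{\omega(x)}\text{ is non-increasing},\qquad\frac{h(x)}{\omega(1-x)}\text{ is non-decreasing}.
\end{equation}
Thus $\log h$ is locally Lipschitz and $-\ell(1-x)\le(\log h)'(x)\le\ell(x)$. We will use the bound $\lambda[h]\ge\lambda[h_0]$ of \cite[Proposition 4.8]{HM}.

\begin{lemma}\label{lem:cpt}
For an $\MCP(K,N)$ density $h$ on $(0,1)$, the constant $\lambda[h]$ is attained by a non-constant function. Moreover, let $h_j$ be $\MCP(K_j,N_j)$ densities on $(0,1)$ with $h_j(1/2)=1$ and $(K_j,N_j)\to(K,N)\in\R\times(1,\infty)$. Then a subsequence converges locally uniformly to an $\MCP(K,N)$ density $h$, and along it $\lambda[h_j]\to\lambda[h]$.
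\end{lemma}

\begin{proof}
If $\phi=f'\sqrt h\in L^2(0,1)$, Fubini's theorem gives
\[
\inf_c\int(f-c)^2h=\iint k(x,y)\phi(x)\phi(y),\qquad
k(x,y):=\frac{\int_0^{x\wedge y}h\cdot\int_{x\vee y}^1h}{\sqrt{h(x)h(y)}\,\int_0^1h}.
\]
So $1/\lambda[h]$ is the norm of the operator on $L^2(0,1)$ with kernel $k$. For $y<x\le1/2$, \eqref{eq:max} gives $h(y)/h(x)\le\omega(\frac34-y)/\omega(\frac34-x)$, and a symmetric bound holds on the right half. Hence $h/h(1/2)$ and $k(x,x)$ are bounded, locally uniformly in $(K,N)$. So is $k$, because $k(x,y)^2\le k(x,x)k(y,y)$. The operator is therefore compact and has a bounded top eigenfunction, which proves the first claim. For the second, \eqref{eq:mono} and the Arzel\`a--Ascoli theorem give the subsequence, and the kernels converge in $L^2$ by dominated convergence.
\end{proof}

\subsection{Strict inequality}

For $K\le0$, the equality case in the next proof is also covered by Han's rigidity theorem \cite{Ha}.

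\begin{proposition}\label{prop:strict}
If $h$ is superadditive on $(0,1)$, then $\lambda[h]>\lambda^{\MCP}_{K,N,1}$.
\end{proposition}

\begin{proof}
Suppose first that $\kappa<\pi^2$. We show that $\lambda[h]>\lambda_0:=\lambda[h_0]$. Let $\varphi$ be the first non-constant Neumann eigenfunction of $h_0$. It is odd about $1/2$, and we may take $\varphi'>0$ on $(0,1)$. On $(1/2,1)$, the function $V:=\varphi'/\varphi$ is positive and satisfies $V'+V^2+\ell V=-\lambda_0$. Let $f$ attain $\lambda[h]$, with $f(1/2)=0$. On $(1/2,1)$ we have Picone's identity
\[
\big((f')^2-\lambda_0f^2\big)h=(f'-Vf)^2h+V\,(\ell-h'/h)f^2h+(Vf^2h)'.
\]
The function $Vf^2h$ is non-negative and tends to $0$ at $1/2$. So the integral of the left side is at least that of the first two terms on the right, which are non-negative. The same argument applies on $(0,1/2)$. If $\lambda[h]\le\lambda_0$, we get
\[
\int(f')^2h\le\lambda_0\inf_c\int(f-c)^2h\le\lambda_0\int f^2h\le\int(f')^2h,
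\]
with equality throughout. Then $f$ is a multiple of $\varphi$ on each half, and $\int fh=0$, so both multiples are non-zero. It follows that $h'/h=h_0'/h_0$ a.e., that is, $h$ is proportional to $h_0$. But $h_0$ is not superadditive: for $x=1/2$, $a\to0$ and $b\to1$, \eqref{eq:sum} would give $\omega(1)\omega(\frac12)\ge2\omega(1)\omega(\frac12)$.

If $\kappa=\pi^2$, rescale so that $\kappa=1$ and the interval is $(0,\pi)$. Then $\lambda[h]\ge\lambda[\sin^{N-1}]=N$ by \cite[Lemma 5.6]{HM}. It remains to see that $\lambda[h_{N-1,N,\pi-2\eps}]<N$ for small $\eps>0$. Take $f(x)=\sin\eps-\cos x$ on $[\frac\pi2-\eps,\pi-2\eps]$, extended oddly about $\frac\pi2-\eps$. The quantity
\[
\int_{\pi/2-\eps}^{\pi-2\eps}\big((f')^2-Nf^2\big)\sin^{N-1}x\,dx
\]
vanishes at $\eps=0$. Its derivative there is $1+2N\int_{\pi/2}^\pi\cos x\sin^{N-1}x\,dx=-1$.
\end{proof}

\subsection{Perturbations of log-concave densities}

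The usual perturbation argument gives the next lemma with the smaller constant $\pi^2/(\Theta D^2)$. We combine the Riccati proof of the Payne--Weinberger inequality (cf.\ \cite{FNT}) with a comparison to two-valued weights, as in Krein's work on strings \cite{Kr}.

\begin{lemma}\label{lem:arctan}
Let $h$ be positive and continuous on an open interval of length at most $D$. Suppose that $h\le\rho\le\Theta h$, where $\rho$ is log-concave and $\Theta\ge1$. Then
\[
\lambda[h]\ge\frac{16}{D^2}\arctan^2\big(\Theta^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
By exhaustion we may restrict to a compact subinterval. After multiplying $h$ by $\Theta$, we have $h=\rho\,r$ with $1\le r\le\Theta$. Let $f$ be the increasing Neumann eigenfunction, $(hf')'=-\lambda hf$ with $\lambda=\lambda[h]$, and let $z$ be its zero. The function $y:=\rho f/(hf')$ runs from $-\infty$ to $+\infty$, and a.e.
\[
y'=\frac1r+\lambda ry^2+(\log\rho)'\,y.
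\]
Let $c$ be a supergradient of $\log\rho$ at $z$. Then $(\log\rho)'y\le cy$ on both sides of $z$. By convexity in $r$,
\[
y'\le G(y)+cy,\qquad G(y):=\max\big(1+\lambda y^2,\ \Theta^{-1}+\lambda\Theta y^2\big).
\]
By Gronwall's lemma, $y$ could not pass a value at which $G(y)+cy\le0$. So this function is positive on $\R$. Since $G$ is even,
\[
D\ge\int_\R\frac{dy}{G(y)+cy}\ge\int_\R\frac{dy}{G(y)}=\frac4{\sqrt\lambda}\arctan\big(\Theta^{-1/2}\big).
\]
The last integral is computed by splitting at $\lambda y^2=1/\Theta$.
\end{proof}

\section{Estimating $\lambda^+_{K,N,D}$}\label{sec:est}

To make Proposition \ref{prop:strict} uniform, we must understand what happens when the parameters degenerate. This leads to a limit problem, which we treat first.

\subsection{The limit problem}

\begin{lemma}\label{lem:PL}
Let $p_\pm:(0,\infty)\to[0,1]$ be non-decreasing, with $M_\pm:=\int_0^\infty p_\pm(\sigma)e^{-\sigma}d\sigma>0$. Let $H$ be a positive continuous function on $\R$ such that
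\begin{equation}\label{eq:limit}
H(\xi)\ge e^{-\xi-\tau}p_-(\sigma)+e^{\xi-\sigma}p_+(\tau)\qquad\forall\,\xi\in\R,\ \sigma,\tau>0.
\end{equation}
Then $R:=\int_\R d\xi/H(\xi)$ satisfies $\frac12R\sqrt{M_-M_+}\le1/C_\infty$.
\end{lemma}

\begin{proof}
The set $E_\pm:=\{(v,r):0<v<1,\ 0<r<p_\pm(-\log v)\}$ has area $M_\pm$. Put
\[
A_-(y):=\sup\{t:(te^y,te^{-y})\in E_-\},\qquad A_+(y):=\sup\{t:(te^{-y},te^y)\in E_+\}.
\]
These functions are continuous, because $E_\pm$ is stable under decreasing either coordinate. The area element in the coordinates $(t,y)$ is $2t\,dt\,dy$, so $M_\pm=\int A_\pm^2$. By \eqref{eq:limit}, $H(\xi)\ge e^{-\xi}rv'+e^\xi r'v$ for all $(v,r)\in E_-$ and $(v',r')\in E_+$. Hence $H(\xi)\ge2A_-(y)A_+(y')\cosh(\xi+y+y')$, or equivalently
\[
\big(A_-(y)^2\big)^{1/4}\big(A_+(y')^2\big)^{1/4}\big(1/H(\xi)\big)^{1/2}\le\big(2\cosh(y+y'+\xi)\big)^{-1/2}.
\]
Apply the Pr\'ekopa--Leindler inequality \cite{Ga} with weights $\frac14,\frac14,\frac12$ in the variables $4y,4y',2\xi$. It gives
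\[
(4M_-)^{1/4}(4M_+)^{1/4}(2R)^{1/2}\le\int_\R\frac{d\zeta}{\sqrt{2\cosh\zeta}}=\frac{\Gamma(1/4)^2}{2\sqrt\pi}.
\]
Squaring and dividing by $16$ proves the claim.
\end{proof}

\subsection{Degenerating parameters}

We use two elementary bounds for a density $h$ on $(0,1)$. For $z\in(0,1)$ put
\[
J_-(z):=\iint_{0<y<x<z}\frac{h(y)}{h(x)}\,dx\,dy,\qquad J_+(z):=\iint_{z<x<y<1}\frac{h(y)}{h(x)}\,dx\,dy.
\]
Applying the Cauchy--Schwarz inequality to $f(y)-f(z)=\int_z^yf'$ gives
\begin{equation}\label{eq:J}
1/\lambda[h]\le\max(J_-(z),J_+(z)).
\end{equation}
If $h$ is symmetric about $1/2$, testing with the odd function with $f'=1_{[1/4,3/4]}/h$ gives
\begin{equation}\label{eq:test}
\frac1{\lambda[h]}\ge\int_{1/2}^{3/4}\frac{dx}{h(x)}\int_{3/4}^1h(y)\,dy.
\end{equation}

\begin{proposition}\label{prop:deg}
Consider a sequence of parameters $(K,N)$ along which $\limsup\kappa\le0$ and $\ell(1)\to\infty$, and a corresponding sequence of superadditive densities $h$ on $(0,1)$. Put
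\[
\alpha:=\ell(1),\qquad\beta:=\ell(1/2),\qquad T:=\frac{\omega(1)}{\alpha\beta\,\omega(1/2)}.
\]
Then $T\lambda[h_0]\to1$ and $\liminf T\lambda[h]\ge C_\infty$.
\end{proposition}

\begin{proof}
We may pass to subsequences freely, and assume $\kappa\le1$. Then $\ell$ is positive and decreasing on $(0,1]$, and $\ell'(x)/\ell(x)=-2/s_\kappa(2x)$ is uniformly bounded on $[\frac14,1]$. Hence, locally uniformly,
\begin{equation}\label{eq:exp}
\frac{\omega(1-\sigma/\alpha)}{\omega(1)}\to e^{-\sigma},\qquad\frac{\omega(\frac12+\xi/\beta)}{\omega(\frac12)}\to e^\xi.
\end{equation}
Also $\beta/\alpha=2c^2/(2c^2-1)$ with $c=s_\kappa'(\frac12)$, and $\liminf c\ge1$. So we may assume that $\beta/\alpha\to\nu\in[1,2]$ and $\beta\le3\alpha$.

Substitute $x=\frac12+\xi/\beta$ and $y=1-\sigma/\alpha$. For any $\MCP(K,N)$ density $h$ and fixed $\zeta\in\R$,
\begin{equation}\label{eq:Jscaled}
\frac{J_+(\frac12+\zeta/\beta)}{T}=\iint_{\xi>\zeta,\ \sigma>0,\ x<y}\frac{h(y)/\omega(1)}{h(x)/\omega(\frac12)}\,d\xi\,d\sigma.
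\end{equation}
By \eqref{eq:mono}, $h(y)/h(x)\le\omega(y)/\omega(x)$. Since $\ell\ge\alpha$, the integrand is at most $e^{-\sigma-\xi/3}$ for $\xi\ge0$, and at most $C_\zeta e^{-\sigma}$ for $\zeta<\xi<0$. So dominated convergence applies. For $h_0$ it gives $J_\pm(\frac12)/T\to1$. On the other hand, \eqref{eq:test}, \eqref{eq:exp} and Fatou's lemma give $1/\lambda[h_0]\ge(1-o(1))T$. With \eqref{eq:J}, this proves that $T\lambda[h_0]\to1$.

Now let $h$ be superadditive, normalized by $h(\frac12)=\omega(\frac12)$. By \eqref{eq:mono} and the theorems of Arzel\`a--Ascoli and Helly, we may assume that pointwise
\[
\frac{h(\frac12+\xi/\beta)}{\omega(\frac12)}\to H(\xi),\qquad
\frac{h(\sigma/\alpha)}{\omega(1-\sigma/\alpha)}\to p_-(\sigma),\qquad
\frac{h(1-\sigma/\alpha)}{\omega(1-\sigma/\alpha)}\to p_+(\sigma).
\]
Here $H$ is positive and continuous, and $p_\pm$ are non-decreasing with values in $[0,1]$. Apply \eqref{eq:sum} with $a=\sigma/\alpha$, $x=\frac12+\xi/\beta$ and $b=1-\tau/\alpha$, and divide by $\omega(1)\omega(\frac12)$. In the limit,
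\[
e^{-\sigma-\tau}H(\xi)\ge e^{-\xi-\nu\tau}e^{-\sigma}p_-(\sigma)+e^{\xi-\nu\sigma}e^{-\tau}p_+(\tau).
\]
Since $\nu\le2$, this implies \eqref{eq:limit}. Define $M_\pm$ and $R$ as in Lemma \ref{lem:PL}.

Suppose that $M_+=0$. Then \eqref{eq:Jscaled} tends to $0$ for each $\zeta$, while $J_-(\frac12+\zeta/\beta)/T\le3e^{\zeta/3}$ for $\zeta<0$. So $T\lambda[h]\to\infty$ by \eqref{eq:J}. The case $M_-=0$ is symmetric.

Otherwise $R<\infty$ by Lemma \ref{lem:PL}, and for every $\zeta$,
\[
\limsup\frac1{T\lambda[h]}\le\max\Big(M_-\int_{-\infty}^\zeta\frac{d\xi}H,\ M_+\int_\zeta^\infty\frac{d\xi}H\Big).
\]
Choose $\zeta$ so that the two terms agree. Their common value is
\[
R\,\frac{M_-M_+}{M_-+M_+}\le\frac12R\sqrt{M_-M_+}\le\frac1{C_\infty}.\qedhere
\]
\end{proof}

\subsection{The uniform gap}

\begin{proposition}\label{prop:gap}
Let $h_j$ be superadditive densities on $(0,1)$ with parameters $K_j$ and $N_j\ge2$, and let $\theta_j:=\lambda[h_j]/\lambda^{\MCP}_{K_j,N_j,1}$. Then $\liminf\theta_j>1$. If $N_j\to\infty$, then $\liminf\theta_j\ge C_\infty$.
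\end{proposition}

\begin{proof}
Pass to a subsequence realizing the lower limit, along which $\kappa_j\to\kappa_*\in[-\infty,\pi^2]$ and $N_j\to N_*\in[2,\infty]$. There are three cases.

\smallskip\noindent\emph{Both limits are finite.}
Put $K_*:=(N_*-1)\kappa_*$. By Lemma \ref{lem:cpt}, along a further subsequence $\lambda[h_j]\to\lambda[h]$, where $h$ is superadditive with parameters $(K_*,N_*)$. The same lemma, after scaling, shows that $\lambda[h_{K_j,N_j,D'}]\to\lambda[h_{K_*,N_*,D'}]$ for each $D'\le1$. Hence $\limsup\lambda^{\MCP}_{K_j,N_j,1}\le\lambda^{\MCP}_{K_*,N_*,1}$, and $\lim\theta_j>1$ by Proposition \ref{prop:strict}.

\smallskip\noindent\emph{$\kappa_*\le0$ and at least one limit is infinite.}
Then $\ell(1)=(N_j-1)s'_{\kappa_j}(1)/s_{\kappa_j}(1)\to\infty$. Since $\lambda^{\MCP}_{K,N,1}\le\lambda[h_0]$, Proposition \ref{prop:deg} gives $\lim\theta_j\ge C_\infty$.

\smallskip\noindent\emph{$\kappa_*>0$ and $N_*=\infty$.}
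Let $\kappa':=\min(\kappa_*/2,1)$, and drop the index $j$. Eventually $h$ is an $\MCP((N-1)\kappa',N)$ density. Comparing the corresponding model density with a constant one gives
\[
\lambda[h]\ge\lambda[h_{(N-1)\kappa',N,1}]\ge\pi^2\big(2\cos(\sqrt{\kappa'}/2)\big)^{1-N}.
\]
By scaling and the first assertion of Proposition \ref{prop:deg},
\[
\lambda^{\MCP}_{K,N,1}\le\lambda[h_{K,N,1/N}]=N^2\lambda[h_{K/N^2,N,1}]=(2+o(1))^{-N}.
\]
So $\theta_j\to\infty$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:needle}, applied to the distance from a point, shows that a superadditive density exists. Taking $a=x-\eps$, $b=x+\eps$ and $\eps\to0$ in \eqref{eq:sum} gives $2^{N-1}\ge2$. So $N\ge2$.

The passage from rays to \eqref{eq:P} follows \cite[Section 6]{HM}. Apply Theorem \ref{thm:loc} with $g=f1_\Omega$. For a.e.\ $q$, the density $h_q$ is superadditive and $\int_\Omega f\,\mm_q=0$. Let $E:=\{t\in I_q:q_t\in\Omega\}$, and let $J$ be the interior of the convex hull of $E$. If $J$ is empty, then $\mm_q(\Omega)=0$. Otherwise $J$ has length at most $D$, and $q_t\in\geo(\Omega)$ for $t\in J$. Writing $f_q(t):=f(q_t)$, we have
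\[
\int_Ef_q^2h_q=\inf_c\int_E(f_q-c)^2h_q\le\inf_c\int_J(f_q-c)^2h_q\le\frac1{\lambda^+_{K,N,D}}\int_{\geo(\Omega)}|\nabla f|^2\,\mm_q.
\]
Since $f=0$ a.e.\ on $\Omega\setminus\TT_u$, integration in $q$ gives \eqref{eq:P}.

A superadditive density on an interval of length $D'\le D$ can be rescaled to $(0,1)$, and $\lambda^{\MCP}_{K,N,D'}\ge\lambda^{\MCP}_{K,N,D}$. So (1) and (2) follow from Proposition \ref{prop:gap}.

For $N=2$, the superadditive densities are exactly the $\CD(K,2)$ densities. The infimum of $\lambda[h]$ over these is the Bakry--Qian constant \cite{BQ,CM-Sharp}, which is known to be approached by Riemannian surfaces \cite{AC}. This is (3).

For (4), let $K\ge0$, let $h$ be superadditive, and put $\phi:=h^{1/(N-1)}$. Since $s_\kappa(tr)\ge t\,s_\kappa(r)$ for $t\in[0,1]$, and $N\ge2$, we have at $x=(1-t)a+tb$
\[
h(x)\ge\big((1-t)\phi(a)\big)^{N-1}+\big(t\phi(b)\big)^{N-1}\ge2^{2-N}\big((1-t)\phi(a)+t\phi(b)\big)^{N-1}.
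\]
As in \cite{Mi}, let $\rho$ be the $(N-1)$-th power of the concave envelope of $\phi$. Then $\rho$ is log-concave and $h\le\rho\le2^{N-2}h$. Now apply Lemma \ref{lem:arctan}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CD}]
Suppose that the space is not one-dimensional. By Theorem \ref{thm:needle}, almost every transport ray of every $1$-Lipschitz function carries a $\CD(K,2)$ density. This is the condition $\CD^1_{Lip}(K,2)$ of \cite{CMi}. By the main theorem of that paper, it implies $\CD(K,2)$ on essentially non-branching spaces of finite measure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:H}]
Milman \cite{Mi} shows that $\mathbb H^n$ satisfies his condition ${\rm QCD}(4,0,2n+3)$, and that this condition passes to the rays of the localization of $f1_\Omega$. On a ray, it means that $h_q\le\rho_q\le4h_q$ for some $\CD(0,2n+3)$ density $\rho_q$, which is in particular log-concave. Repeat the proof of \eqref{eq:P} above, using Lemma \ref{lem:arctan} with $\Theta=4$.
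\end{proof}

\section{Two Examples}\label{sec:ex}

\subsection{Nearly extremal surfaces}

\begin{proposition}\label{prop:surface}
Let $K=0$ and $N\ge2$. The constant $\lambda^+_{0,N,D}$ in Theorem \ref{thm:main} cannot be replaced by any number larger than $\lambda[x^{N-1}+(D-x)^{N-1}]$, the density being taken on $(0,D)$. As $N\to\infty$, this number is at most $(4/\pi+o(1))\lambda^{\MCP}_{0,N,D}$.
\end{proposition}

Note that $4/\pi<1.1\,C_\infty$.

\begin{proof}
Let $D=1$. For $N=2$, use thin Euclidean rectangles. For $N>2$, fix $1\le s<N-1$ and a small $\delta>0$. On $[\delta,1-\delta]$ put $h(t):=t^s+(1-t)^s$ and $S(t):=t^s/h(t)$. Let $\phi:J\to[\delta,1-\delta]$ be the inverse of $S$; it is smooth and $\phi'>0$. Equip $X:=J\times[0,1]$ with
\[
\d\big((y,z),(y',z')\big):=|\phi(y)-\phi(y')|+\eps\,|(y,z)-(y',z')|,\qquad\mm:=h(\phi(y))\phi'(y)\,dy\,dz.
\]
The geodesics are exactly the straight segments. So $X$ is non-branching and not one-dimensional, and $\diam X\le1$ for small $\eps$.

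We check $\MCP(0,N)$ for small $\eps$. Take Euclidean polar coordinates $(\rho,\vartheta)$ around $o=(y_0,z_0)$, let $r:=\d(o,\cdot)$, and write $\mm=j\,dr\,d\vartheta$. It suffices to show that $E:=\partial\log j/\partial\log r\le N-1$ along non-vertical segments. Put $\eta:=\eps/|\cos\vartheta|$ and $\bar\phi:=(\phi(y)-\phi(y_0))/(y-y_0)$. For fixed $\vartheta$, the function $j$ is proportional to $\rho\,h(\phi(y))\phi'(y)/(\phi'(y)+\eta)$. Hence
\[
E=\frac{\bar\phi+\eta}{\phi'(y)+\eta}\left(1+(y-y_0)\Big[(\log h\circ\phi)'(y)+\frac{\eta\,\phi''(y)}{\phi'(y)(\phi'(y)+\eta)}\Big]\right).
\]
This is a continuous function of $(y_0,y,\eta)$ on the compact set $J^2\times[0,\infty]$. Only points with $|y-y_0|\,\eta=\eps\rho\le\sqrt2\,\eps$ occur. So it is enough to check that $E\le s$ when $y=y_0$ or $\eta=0$.

In the first case $E=1$. In the second, $E$ is the logarithmic derivative of $h(t)|S(t)-S(t_0)|$ with respect to $\log|t-t_0|$, where $t=\phi(y)$ and $t_0=\phi(y_0)$. With $a=\min(t,t_0)$ and $b=\max(t,t_0)$,
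\[
h(t_0)h(t)|S(t)-S(t_0)|=|t-t_0|^s\,\frac{1-\chi^s}{(1-\chi)^s},\qquad\chi:=\frac{a(1-b)}{b(1-a)}.
\]
The last factor is non-decreasing in $\chi$, and $\chi$ decreases as $t$ moves away from $t_0$. So $E\le s$.

The $1$-Lipschitz map $(y,z)\mapsto\phi(y)$ sends $\mm$ to $h\,dt$. Thus the Poincar\'e constant of $X$ is at most $\lambda[h|_{(\delta,1-\delta)}]$. Testing with a fixed Lipschitz function and letting $\delta\to0$ and $s\to N-1$ proves the first assertion.

For the second, \eqref{eq:test}, \eqref{eq:exp} and Fatou's lemma give
\[
\liminf_{N\to\infty}\frac1{T\lambda[x^{N-1}+(1-x)^{N-1}]}\ge\int_0^\infty\frac{d\xi}{2\cosh\xi}=\frac\pi4.
\]
Since $K=0$, we have $T\lambda^{\MCP}_{0,N,1}=T\lambda[h_0]\to1$.
\end{proof}

\subsection{A branching space}

The next example uses the freedom to choose among geodesics, as do the examples of Ketterer and Rajala \cite{KR}.

\begin{proposition}\label{prop:branch}
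There are compact $\MCP(0,N)$ spaces of diameter $2$ for which the ratio of the Poincar\'e constant to $\lambda^{\MCP}_{0,N,2}$ tends to $0$ exponentially as $N\to\infty$.
\end{proposition}

\begin{proof}
Let $X=[0,1]^2$ with the $\ell^1$ distance. Put $g(x):=(1-x_1/2)(1-x_2)$, $\tilde g(x):=g(1-x_1,1-x_2)$ and $\mm:=(g^k+\tilde g^k)\,dx$. Given $o\in X$, write $r_i:=|x_i-o_i|$ and consider the vector field
\[
Z(x):=-\mu\cdot\big(4(x_1-o_1),\,x_2-o_2\big),\qquad\mu:=\frac{r_1+r_2}{4r_1+r_2}\le1.
\]
Its integral curves are geodesics towards $o$, and in time $\tau$ the distance to $o$ is multiplied by $e^{-\tau}$. In each open quadrant around $o$,
\[
-\operatorname{div}Z=5\mu+1-\mu\,\frac{16r_1+r_2}{4r_1+r_2}\le6.
\]
If $Z_i>0$, then $r_i\le1-x_i$. Using also $r_2\le1$, we get
\[
-Z\log g\le\mu\Big(\frac{4r_1}{1+r_1}+1\Big)\le\frac{5r_1+r_2}{4r_1+r_2}\le\frac54.
\]
By symmetry the same bound holds for $\tilde g$. So in time $\tau$ the flow multiplies the measure of any set by at least $e^{-N\tau}$, where $N:=\frac54k+6$. This gives $\MCP(0,N)$.

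On $\{g=\tilde g\}$ we have $g=\frac16(2-x_1)(1+x_1)\le\frac38$. Choose $\eta\in(0,1)$ so that $g,\tilde g\le0.4$ on $\{|g-\tilde g|\le\eta\}$, and let $f$ be the truncation of $(g-\tilde g)/\eta$ to $[-1,1]$. Then $\int f\,\mm=0$ by symmetry. With positive constants independent of $k$, we have $\int|\nabla f|^2\mm\le C\,0.4^k$, and a neighbourhood of the origin gives $\int f^2\mm\ge c\,0.99^k$. So the Poincar\'e constant is $O(0.41^k)$. On the other hand, \cite[Lemma 5.2]{HM} gives $\lambda^{\MCP}_{0,N,2}\ge2^{-N-3}\ge2^{-9}\,0.42^k$.
\end{proof}

\section{Comparison with Earlier Work}\label{sec:prior}

Han \cite{Ha} extended the theorem of \cite{HM} to $L^p$-Poincar\'e inequalities. He also proved that for $K\le0$, equality forces almost every ray to carry the model density. For $p=2$, Theorem \ref{thm:main} shows that equality, and even equality up to a factor smaller than $1+c_0$, forces the space itself to be one-dimensional. This holds for every $K$.

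On smooth spaces of topological dimension $n$, the forward and backward contractions are combined by Jacobian interpolation inequalities. These are known for Riemannian manifolds \cite{CMS}, Heisenberg groups \cite{BKS}, ideal sub-Riemannian manifolds \cite{BR} and certain sub-Finsler manifolds \cite{Lin}. In the ideal sub-Riemannian case, Milman \cite{Mi} deduced that the $\CD(K,N)$ Poincar\'e constant is valid up to a factor $2^{N-n}$. For large $n$ this is much stronger than Theorem \ref{thm:main}, but it rests on the smooth structure. Theorem \ref{thm:needle} plays the role of the case $n=2$ of these interpolation inequalities, and needs no assumption beyond those of \cite{HM} except that the space is not one-dimensional. We do not know a synthetic counterpart for $n\ge3$.

One-dimensionality for $N<2$ was proved for ${\rm RCD}^*(K,N)$ spaces by Kitabeppu and Lakzian \cite{KL}. More recently, $\MCP(K,N)$ spaces with finite upper $N$-density were shown to be rectifiable \cite{MMR,Li}. In view of Corollary \ref{cor:CD}, one may ask whether such spaces satisfy $\CD(K,N)$ when they are essentially non-branching.

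Finally, without any non-branching assumption, Eriksson-Bique \cite{EB} proved that $\MCP(K,N)$ implies a local $(1,p)$-Poincar\'e inequality for $p>N+1$. Proposition \ref{prop:branch} shows that the sharp $L^2$ constant does not survive in that generality.

\end{document}
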